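# A short proof that hypersingular Riesz flows on a closed curve reach almost minimal energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardin, Saff, Shu and Tadmor proved that the gradient flow of the Riesz $s$-energy, $s>1$, of $N$ particles on a $C^4$ closed curve comes within $\epsilon$ of the minimal energy in time $O(1/\epsilon)$, uniformly in the initial data and in large $N$. We give a short, self-contained proof. It uses one inequality for a single pair of particles, summed over all pairs, followed by Cauchy–Schwarz. The curve need only have a Lipschitz tangent. A brief supplement improves the time to $O(\log(1/\epsilon))$.

## 1. Introduction

Fix $s>1$. Let $x:\mathbb R\to\mathbb R^d$ parametrize a simple closed curve of length one by arc length. Thus $x$ is $1$-periodic, injective on $[0,1)$, and $|x'|=1$. We assume throughout that $x'$ is Lipschitz, with constant $\kappa$.

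A *configuration* of $N\ge2$ particles is a vector $Z=(z_1,\dots,z_N)$ with $z_1<\dots<z_N<z_1+1$, extended by $z_{i+N}=z_i+1$. Put

$$
W(r)=\frac{r^{-s}}s,\qquad E(Z)=N^{-s-1}\sum_{1\le i<j\le N}W\big(|x(z_j)-x(z_i)|\big),\qquad E_*=\frac{\zeta(s)}s .
$$

We study the gradient flow

$$
\dot Z=-N\nabla E(Z),\qquad\text{along which}\qquad \dot E=-N|\nabla E|^2. \tag{1}
$$

The vector field is locally Lipschitz, and the decrease of $E$ keeps the gaps $z_{i+1}-z_i$ away from zero. So every initial configuration has a unique solution for all $t\ge0$.

### Previous results

Martínez-Finkelshtein, Maymeskul, Rakhmanov and Saff [5] proved that $\min E\to E_*$ as $N\to\infty$. The main theorem of Hardin, Saff, Shu and Tadmor says that the flow almost attains this value from any starting point.

**Theorem A** ([3, Theorem 2.1]). *Let $x$ be $C^4$. There is $C=C(s,x)$ with the following property. For every $\epsilon>0$ there is $N_0=N_0(\epsilon,s,x)$ such that, for $N>N_0$, every solution of (1) satisfies*

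$$
E(Z(t))\le(1+\epsilon)E_*\qquad\text{for all }t\ge C/\epsilon .
$$

The difficulty is that $E$ need not be convex on a general curve. The proof in [3, §§3–6], which is the only one I know of, has four parts:

- a min–max lemma that finds a cut across which the total repulsion is small;
- an expansion of the force with explicit curvature terms, using four derivatives of $x$;
- an approximate maximum principle and a rigidity lemma for the smallest gap;
- a Lyapunov functional combining the energy with the smallest gap, analysed in three regimes.

In flat geometry exact convexity is available. McSwiggen and Serfaty [6] use it to derive the porous medium equation from the Riesz flow on the line. De Luca, Goldman and Ponsiglione [2] use it to prove exponential convergence to equal spacing for related periodic fractional energies. These results do not cover the curved setting of Theorem A.

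### What is new

We prove the following stronger statement without any of the four parts above.

**Theorem 1.** *Let $x'$ be Lipschitz. There is a constant $A>0$, depending only on the curve, such that if*

$$
\delta:=sA\,N^{-(s-1)/s}\le\tfrac12,
$$

*then every solution of (1) satisfies*

$$
E(Z(t))\le(1+4\delta)E_*+\frac1t\qquad\text{for all }t>0 .
$$

Theorem A follows at once: take $C=2/E_*$, and choose $N_0$ so that $\delta\le\min\{1/2,\epsilon/8\}$ for $N>N_0$. In particular, $C$ does not depend on the curve.

The model is the classical proof of the rate $1/t$ for gradient flows of convex functions (see [1]), applied along the straight path to equal spacing, as in McCann's displacement convexity [4]. The new observation is that this argument survives curvature. For two particles at distance $\ell$, the tangent-line inequality fails by at most $A\ell^{1-s}$. This is one power less singular than their energy, so the energy absorbs the error. No estimate on the smallest gap is needed.

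Section 2 is the entire proof. Section 3 is a supplement, not needed for Theorem A. It proves exponential relaxation and recovers the equidistribution estimates of [3].

## 2. Proof of Theorem 1

**Lemma 2 (one pair).** *There is $A>0$, depending only on the curve, with the following property. Suppose that $0<b-a\le\frac12$, that $|p|,|q|\le\frac12$, and that $h:=(b+q)-(a+p)>0$. Write $\ell=|x(b)-x(a)|$ and $D=p\,\partial_a+q\,\partial_b$. Then*

$$
D\big[W(\ell)\big]\le W(h)-W(\ell)+A\ell^{1-s}.
$$

*Proof.* Let $r=b-a$ and $e=(x(b)-x(a))/\ell$. For $z\in[a,b]$,

$$
|\ell e-r\,x'(z)|=\Big|\int_a^b\big(x'(y)-x'(z)\big)\,dy\Big|\le\frac{\kappa r^2}2. \tag{2}
$$

Hence $\ell\ge r/2$ when $r\le1/\kappa$. When $1/\kappa\le r\le\frac12$, the length $\ell$ is bounded away from zero by compactness, since the curve is simple. So $r\le M\ell$, with $M$ depending only on the curve.

Put $\theta(z)=1-e\cdot x'(z)\ge0$. The square of the left side of (2) equals $(r-\ell)^2+2r\ell\,\theta(z)$. Therefore, on $[a,b]$,

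$$
0\le\theta\le\frac{\kappa^2r^3}{8\ell}\le\frac A2\,\ell^2,\qquad\text{where } A:=\frac{\kappa^2M^3}4 .
$$

Now $\ell=\int_a^b e\cdot x'$ and $D\ell=q\,e\cdot x'(b)-p\,e\cdot x'(a)$, so

$$
\ell+D\ell=h-\int_a^b\theta-q\,\theta(b)+p\,\theta(a)\ \ge\ h-A\ell^2 .
$$

Since $W'(\ell)=-\ell^{-s-1}<0$ and $W$ is convex,

$$
W'(\ell)\,D\ell\ \le\ W'(\ell)(h-\ell)+A\ell^{1-s}\ \le\ W(h)-W(\ell)+A\ell^{1-s}.\qquad\blacksquare
$$

*Proof of Theorem 1.*

**Step 1: the direction towards equal spacing.** Given a configuration $Z$, let $v_i=c+i/N-z_i$. This sequence is $N$-periodic, and

$$
v_{i+k}-v_i=\frac kN-(z_{i+k}-z_i)<1\qquad(1\le k<N). \tag{3}
$$

So its oscillation $\omega=\max v_i-\min v_i$ is at most $1$. Choose $c$ so that $|v_i|\le\omega/2\le\frac12$ for all $i$, and write $v=(v_1,\dots,v_N)$.

**Step 2: sum over pairs.** Each unordered pair of particles is joined by an arc $[z_i,z_{i+k}]$ of length at most $\frac12$, with $1\le i\le N$ and $1\le k<N$. Choose one such arc for each pair, and apply Lemma 2 with

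$$
(a,b,p,q)=(z_i,\,z_{i+k},\,v_i,\,v_{i+k}).
$$

By (3), $h=k/N$. Summing gives

$$
\nabla E\cdot v\ \le\ N^{-s-1}\sum_{\text{pairs}}W(k/N)\;-\;E\;+\;A\,N^{-s-1}\sum_{\text{pairs}}\ell^{1-s}.
$$

Each value of $k$ occurs at most $N$ times, so the first term on the right is at most $N^{-s}\sum_{k\ge1}W(k/N)=E_*$.

For the last term, let $\eta=N^{-(s-1)/s}$, so that $(N\eta)^{1-s}=\eta$. Considering the cases $\ell\le\eta$ and $\ell>\eta$ shows that $\ell^{1-s}\le\eta\,\ell^{-s}+\eta^{1-s}$. There are fewer than $N^2$ pairs, and $sE_*\ge1$. So the last term is at most $A\eta\,(sE+1)\le\delta(E+E_*)$. Thus every configuration satisfies

$$
-\nabla E\cdot v\ \ge\ (1-\delta)E-(1+\delta)E_* . \tag{4}
$$

**Step 3: integrate.** Put $G=E-(1+4\delta)E_*$. The right side of (4) equals $(1-\delta)G+2\delta(1-2\delta)E_*$. Since $\delta\le\frac12$, this is at least $G/2$ when $G>0$. By Cauchy–Schwarz, the left side of (4) is at most $|\nabla E|\sqrt N\,\omega/2$. Hence, by (1),

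$$
G^2\le\omega^2N|\nabla E|^2=-\omega^2\dot G\qquad\text{whenever }G>0. \tag{5}
$$

If $G(t)\le0$ there is nothing to prove. Otherwise $G>0$ on $[0,t]$, because $G$ is nonincreasing. Then (5) and $\omega\le1$ give $\frac{d}{dt}(1/G)\ge1$ on $[0,t]$, so $G(t)\le1/t$. $\blacksquare$

This completes the proof of Theorem 1, and hence of Theorem A.

## 3. Supplement: exponential relaxation and equidistribution

Step 3 used only $\omega\le1$. In fact $\omega$ is small when the energy is nearly minimal. To see this, write $g_i=z_{i+1}-z_i$ and define

$$
m=\sum_{i=1}^N\Big(\frac1N-g_i\Big)_+=\frac12\sum_{i=1}^N\Big|g_i-\frac1N\Big|,\qquad H=\frac1N\sum_{i=1}^N(Ng_i)^{-s}-1,\qquad \tau_N=\sum_{k\ge N/2}k^{-s}.
$$

Note that $0\le m<1$. For $u<1$ let $\phi(u)=(1-u)^{-s}-1-su$. This function is convex and nonnegative, with $\phi(0)=0$. Its power series shows that on $(0,1)$ it is increasing and

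$$
\phi(u)>\tfrac12s(s+1)u^2. \tag{6}
$$

The uses of Jensen's inequality below are adapted from [3, §7].

**Lemma 3.** *For $N\ge3$, every configuration satisfies $\phi(m)\le H\le s(E-E_*)+\tau_N$.*

*Proof.* The numbers $u_i=1-Ng_i$ sum to zero. So, by Jensen's inequality,

$$
H=\frac1N\sum_{i=1}^N\phi(u_i)\ge\frac1N\sum_{i=1}^N\phi\big((u_i)_+\big)\ge\phi(m).
$$

The pairs $\{i,i+k\}$ modulo $N$, with $1\le i\le N$ and $1\le k<N/2$, are distinct, and chords are no longer than arcs. Therefore

$$
sE\ge\sum_{1\le k<N/2}\ \frac1N\sum_{i=1}^N\big(N(z_{i+k}-z_i)\big)^{-s}.
$$

The term $k=1$ equals $1+H$. The $k$-th term is at least $k^{-s}$ by Jensen's inequality, since $\sum_{i=1}^N(z_{i+k}-z_i)=k$. So $sE\ge H+\zeta(s)-\tau_N$. $\blacksquare$

**Theorem 4.** *Let $N\ge3$ and $\delta\le\frac12$, and put $\beta=4\delta E_*+\tau_N/s=O(N^{-(s-1)/s})$. Every solution of (1) satisfies*

$$
E(Z(t))\le E_*+2\beta+e^{-(s+1)(t-1)/4}\qquad\text{for all }t\ge1 .
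$$

*In particular, for $\epsilon\le\frac12$ the time $C/\epsilon$ in Theorem A can be replaced by $C(s)\log(1/\epsilon)$.*

*Proof.* By (3), $v_{i+k}-v_i=\sum_{j=i}^{i+k-1}(1/N-g_j)\le m$, so $\omega\le m$. Lemma 3 and (6) then give

$$
\omega^2\le\frac2{s+1}(G+\beta).
$$

Suppose $G(t)>\beta$. Then $G>\beta$ on $[1,t]$, and there (5) gives $\dot G\le-\frac{s+1}4G$. By Theorem 1, $G(1)\le1$. So in all cases $G(t)\le\max\{\beta,\,e^{-(s+1)(t-1)/4}\}$. Finally, $E\le E_*+\beta+G$. $\blacksquare$

Lemma 3 also gives the companion result [3, Theorem 2.2]. By Theorems 1 and 4, it applies to the flow at all sufficiently late times.

**Corollary 5.** *For $\epsilon>0$ there is $N_1(s,\epsilon)$ such that the following hold whenever $N>N_1$ and $E(Z)\le(1+\epsilon)E_*$.*

*(a) The gaps satisfy*

$$
\sum_{i=1}^N\Big|g_i-\frac1N\Big|\le2\Big(\frac{2E_*\epsilon}{s+1}\Big)^{1/2}.
$$

*(b) Let $I=[a,a+L)$ with $0<L\le1-1/N$, and let $n$ be the number of $i\in\mathbb Z$ with $[z_i,z_{i+1})\subset I$. Then*

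$$
|n/N-L|\le\big(2L(1-L)E_*\epsilon\big)^{1/2}.
$$

*Proof.* (a) We must show $m\le m_0:=(2E_*\epsilon/(s+1))^{1/2}$, and we may assume $m_0<1$. By (6), $\phi(m_0)>sE_*\epsilon$. For large $N$, Lemma 3 gives $\phi(m)\le sE_*\epsilon+\tau_N<\phi(m_0)$, so $m<m_0$.

(b) Let $\rho$ be the probability density on $\mathbb R/\mathbb Z$ equal to $1/(Ng_i)$ on $[z_i,z_{i+1})$. Jensen's inequality for the measure $\rho\,dz$ gives

$$
1+H=\int\rho^{s+1}\ge\Big(\int\rho^2\Big)^s\ge1+s\|\rho-1\|_2^2 .
$$

So $\|\rho-1\|_2^2\le E_*\epsilon+\tau_N/s$ by Lemma 3. Put $B=(L(1-L)E_*\epsilon)^{1/2}$. For large $N$, Cauchy–Schwarz gives

$$
\Big|\int_I\rho-L\Big|=\Big|\int(\mathbf 1_I-L)(\rho-1)\Big|\le\tfrac65B .
$$

Also $0\le\int_I\rho-n/N\le2/N$, since at most two gaps lie partly in $I$.

If $1/N\le L\le1-1/N$, then $B^2\ge E_*\epsilon/(2N)$, so $2/N\le B/5$ for large $N$. If $L<1/N$, then $n/N-L\ge-L\ge-B$ for large $N$. In both cases $|n/N-L|\le\frac75B<\sqrt2\,B$. $\blacksquare$

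**Remark.** In [3], part (b) is stated for all $0<L<1$, but some restriction near $L=1$ is necessary. Indeed $n\le N-1$, so the left side is at least $L-1+1/N$, while the right side tends to $0$ as $L\uparrow1$. For $1-1/N<L<1$, the proof above gives (b) with $2/N$ added to the right side.
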